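\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\E{\mathbf{E}}
\def\GG{\mathbf{G}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Ad{\mathrm{Ad}}
\def\diam{\mathrm{diam}}

\title{Logarithmic diameter for arbitrary generators\\ of compact groups over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a complete regular local ring with finite residue field of
characteristic $p$ and maximal ideal $\fm$, and let $p\nmid 2d$.
If $R$ has dimension at least two, for example $R=\Z_p[[x]]$ or $\F_p[[x,y]]$,
we prove that every connected Cayley graph of $\Gamma=\SL_d(R/\fm^n)$ has
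diameter $O(\log|\Gamma|)$, uniformly in $n$ and in the generators.
This is optimal.
For $R=\F_q[[t]]$ we obtain the same bound up to a factor
$(\log\log|\Gamma|)^{2+o(1)}$.
The results also hold for other Chevalley groups.
The earlier bounds for arbitrary generators were poly-logarithmic.
\end{abstract}

\section{Introduction}

We ask how many letters are needed to write all elements of a congruence
quotient of a compact group, when nothing is known about the letters except
that they generate it.
For a large class of groups we show that the trivial counting bound gives
the right order of magnitude.

\subsection{The counting bound and the spectral gap}

Let $\Gamma$ be a finite group.
All generating sets $S$ in this paper are symmetric and contain $1$.
The diameter $\diam(\Gamma,S)$ is the least $l$ such that every element of
$\Gamma$ is a product of $l$ elements of $S$.
Counting words gives
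\begin{equation}\label{eq_count}
\diam(\Gamma,S)\ge\log|\Gamma|/\log|S|.
\end{equation}
The usual way to prove a matching bound $O(\log|\Gamma|)$ is to show that the
random walk generated by $S$ has spectral gap bounded away from $0$.

For compact groups such as $\SL_d(\Z_p)$ and $\SU(d)$, one expects every
finite set that generates a dense subgroup to have a spectral gap that is
uniform over all scales.
Varj\'u \cite[Section 1.5]{Var} asks for a strong form of this in Lie groups.
The known proofs need algebraic generators.
For arbitrary ones, even the consequence for the diameter is open.

\subsection{Prior results}

Gamburd and Shahshahani \cite{GS} and Dinai \cite{Din} adapted the
Solovay--Kitaev procedure to groups over $\Z/p^n\Z$ and obtained bounds of the
form $C\log^A|\Gamma|$.
Varj\'u \cite{Var} proved such bounds, for the inverse spectral gap as well,
for quasirandom profinite groups and for compact semi-simple Lie groups.
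For $\SL_2(\Z/p^n\Z)$ his diameter bound allows any $A>3$.
Bradford \cite{Br1} gave poly-logarithmic bounds for further pro-$p$ groups,
including classical groups over $\F_q[[t]]$.
A general bound for finite groups is due to Eberhard, Maini, Sabatini and
Tracey \cite{EMST}.
In Lie groups, Kuperberg \cite{Kup} lowered the exponent to about $1.44$, and
Yehuda \cite{Yeh} lowered it further for $\SU(2)$.
All these exponents are larger than $1$.

Logarithmic bounds are known for special generators.
These include rational matrices, by Bourgain and Gamburd \cite{BG} and
Bourgain and Varj\'u \cite{BV}, and elementary matrices in $\SL_d$ with
$d\ge3$, by property (T) \cite{EJ}.
For arbitrary generators they are known for groups of Lie type of bounded
rank over $\F_p$, when $p$ lies outside a sparse set of primes, by Breuillard
and Gamburd \cite{BrG} and Becker and Breuillard \cite{BB}.
That method averages over the primes, so it does not apply to the quotients of
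one local ring.

\subsection{The role of entropy}

The inductive proofs of poly-logarithmic bounds lose a constant factor every
time they pass to a finer scale.
We give an inductive step that loses almost nothing.

Suppose that $\cA$ is a set of words of length $l$ that are distinct in some
congruence quotient.
The products $ab$ with $a,b\in\cA$ have length $2l$, but many of them may
coincide.
We insert a fixed element $\lambda$ close to the identity:
\[
a\lambda b=(a\lambda a^{-1})\cdot ab .
\]
This adds a shifted copy of the digits of $a$ to the digits of $ab$.
We know nothing about $ab$ except that it takes at most $|\cA|^2$ values.
However, this already forces most of its digits to be predictable from the
preceding ones, so a copy with a random shift can partly be read.
After a few insertions the product almost determines $a$, hence also $b$.
Then the length and the logarithm of the number of words have both doubled.

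The price is the length of the inserted elements.
A ring of dimension $r$ has about $n^r$ digits up to level $n$.
If $r\ge2$, the elements we need have length only $O(n^{r-1/10})$, and their
relative cost is summable over all scales.

Several tools are borrowed.
Estimating the entropy of a random projection one scale at a time follows
Hochman and Shmerkin \cite{HS}.
The reweighting in Lemma \ref{lm_pass} is a multiplicative weights update
\cite{LW}, and Section \ref{sc_cover} uses a form of the leftover hash lemma
\cite{ILL}.
Constructing elements close to the identity separately from the rest of the
induction, by means of short commutator words as in \cite{ET}, is an idea of
Kuperberg \cite{Kup}.
Powers were used in a Solovay--Kitaev procedure by Bradford \cite{Br2}.

\subsection{Results about profinite groups}

Let $R$ be a complete regular local ring of dimension $r\ge1$ with maximal
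ideal $\fm$ and finite residue field $\F_q$ of odd characteristic $p$.
Let $\GG$ be a simply connected Chevalley group scheme with irreducible root
system, and let $\fg$ be its Lie algebra over $\F_q$.
We assume throughout that the adjoint action of $\GG(\F_q)$ on $\fg$ is
irreducible.
This holds for $\SL_d$ if $p\nmid d$, and for all other types if $p\ge5$.
Note that $\log|\GG(R/\fm^n)|$ is comparable to $n^r$.

\begin{thm}\label{th_main}
Suppose that $r\ge2$.
There is a number $C$ depending only on $\GG$ and $R$ such that
\[
\diam(\GG(R/\fm^n),S)\le C\log|\GG(R/\fm^n)|
\]
for every $n\ge1$ and every generating set $S$ of $\GG(R/\fm^n)$.
\end{thm}

These groups have generating sets of bounded size (see Lemma \ref{lm_small}),
so by \eqref{eq_count} only the constant can be improved.
We record the simplest cases.

\begin{cor}\label{cr_sld}
Let $p\nmid 2d$ be a prime.
All connected Cayley graphs of the groups
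\[
\SL_d(\Z[x]/(p,x)^n)\quad\text{and}\quad\SL_d(\F_p[x,y]/(x,y)^n)
\]
have diameter at most $Cn^2$, where $C$ depends only on $p$ and $d$.
\end{cor}

For local fields of positive characteristic we obtain the optimal exponent.

\begin{thm}\label{th_one}
There is a number $C$ depending only on $\GG$ and $q$ such that
\[
\diam(\GG(\F_q[t]/(t^n)),S)\le Cn(\log n)^2(\log\log n)^5
\]
for every $n\ge3$ and every generating set $S$ of $\GG(\F_q[t]/(t^n))$.
\end{thm}

We do not prove a uniform spectral gap, and we do not reach the exponent $1$
for $\GG(\Z_p)$ or for Lie groups.
Section \ref{sc_remarks} identifies the one missing ingredient for $\Z_p$.
Our proof also gives no efficient algorithm for finding the words.

In Section \ref{sc_growth} we construct exponentially many distinct words.
In Section \ref{sc_cover} we use them to cover the group and prove both
theorems.
Section \ref{sc_small} contains the construction of short elements close to
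the identity.
Logarithms are natural unless a base is shown.
The letters $c,C$ stand for positive numbers that depend only on $\GG$ and $R$
and may vary from line to line.

\subsection{Motivation}

Lubotzky, and in a corrected form Longo and Salehi Golsefidy
\cite[Section 1.2]{LSG}, conjectured that super-approximation extends to
linear groups over all finitely generated domains.
Logarithmic diameter is the first consequence of such a statement.
As far as we know, Corollary \ref{cr_sld} is new even for the reductions of a
general fixed subset of $\SL_2(\Z[x])$.
There a height argument separates words only up to length about $n$, whereas
words of length about $n^2$ are needed.
The same difficulty arises for transcendental generators of $\SU(2)$.
Our results show that in the present setting it can be overcome, for the
diameter, without any Diophantine input.

\section{Growth}\label{sc_growth}

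\subsection{Digits and small elements}

From now on, either $r\ge2$ or $R=\F_q[[t]]$.
We regard $\GG$ as a group of matrices and write $G=\GG(R)$ and
$\delta=\dim\fg$.
Since $\fg$ is non-Abelian and irreducible, it has trivial center and
$[\fg,\fg]=\fg$.
Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$.

For an ideal $I\subset\fm$, let $G(I)$ be the kernel of reduction modulo $I$.
If $\fm I\subset I'\subset I$, then by smoothness $g\mapsto g-1$ induces an
isomorphism
\[
G(I)/G(I')\cong\fg\otimes_{\F_q}I/I'.
\]
Conjugation acts on this quotient through the adjoint action of $\GG(\F_q)$.
In particular, $G(\fm)$ acts trivially.
For $g\in G(I)$ and $h\in G(J)$ we have $[g,h]\in G(IJ)$ and
\begin{equation}\label{eq_bracket}
[g,h]-1\equiv(g-1)(h-1)-(h-1)(g-1)\pmod{\fm IJ}.
\end{equation}

We use two filtrations.
The first is $G_k=G(\fm^k)$, so that $G/G_k=\GG(R/\fm^k)$.
Fix generators $t_1,\ldots,t_r$ of $\fm$.
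As $R$ is regular, $R_k=\fm^k/\fm^{k+1}$ is the space of forms of degree $k$ in
$t_1,\ldots,t_r$ over $\F_q$.
Its dimension $\rho(k)$ is comparable to $k^{r-1}$.
For $k\ge1$ we put
\[
L_k=G_k/G_{k+1}=\fg\otimes R_k .
\]

The second filtration refines the first.
Order the monomials in $t_1,\ldots,t_r$ by increasing degree, and
lexicographically within each degree.
This order is compatible with multiplication.
Write $u^+$ for the successor of $u$.
For $u\ne1$, let $I_u$ be the ideal generated by all monomials $v\ge u$.
Then $I_uI_v\subset I_{uv}$ and $G(I_u)/G(I_{u^+})\cong\fg$.
We call the image in $\fg$ of an element of $G(I_u)$ its \emph{digit at $u$}.
By \eqref{eq_bracket}, if $g\in G(I_u)$ and $h\in G(I_v)$ have digits $U$ and
$X$, then $[g,h]$ has digit $[U,X]$ at $uv$.
For $g\in G$, we write $g_{<u}$ and $g_{\le u}$ for its classes modulo $G(I_u)$
and $G(I_{u^+})$.

Put $\gamma=r-1/10$ if $r\ge2$, and $\gamma=1$ if $R=\F_q[[t]]$.
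The next lemma is proved in Section \ref{sc_small}.

\begin{lem}\label{lm_small}
There are $n_0$ and $K$ depending only on $\GG$ and $R$ with the following
property.
If $S\subset G$ is symmetric and generates $G/G_{n_0}$, then for every $k\ge1$
every element of $L_k$ is represented by a word in $S$ of length at most
$Kk^\gamma$.
\end{lem}

The theorems are trivial for $n<n_0$.
For $n\ge n_0$ we lift the generators to $G$.
Thus we may fix a finite symmetric set $1\in S\subset G$ that generates
$G/G_{n_0}$, and it remains to bound
\[
T(n)=\diam(G/G_n,S)
\]
independently of $S$.
Length will always mean word length with respect to $S$.
The goal of this section is the following.

\begin{prp}\label{pr_growth}
For every integer $D\ge C$ there is a set $\cA\subset G_1$ whose elements are
distinct modulo $G_D$, such that
\[
h:=\log|\cA|\ge cD^r/(\log\log D)^2 .
\]
Its elements have length at most $Ch$ if $r\ge2$, and at most
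$Ch\log D(\log\log D)^4$ if $r=1$.
\end{prp}

\subsection{One insertion}

We denote Shannon entropy by $H$.
Besides the chain rule, we need Gibbs's inequality: if a probability vector
$\pi$ is a function of a random variable $W$, then
$H(V\mid W)\le\E[-\log\pi(V)]$.

Let $\cA\subset G_1$ be a set whose elements are distinct modulo $G_D$, and let
$A,B$ be independent uniform random elements of $\cA$.
For $\lambda\in G_1$ and a monomial $x$, define
\[
\Phi(\lambda,x)=\sum_y H\big(A_{\le y}\mid A_{<y},\,(A\lambda B)_{<xy}\big).
\]
Here $y$ runs over the monomials with $0<\deg y<D$.
There are at most $D^r$ of them.
The chain rule gives $\Phi(\lambda,x)\le\log|\cA|$ and
\begin{equation}\label{eq_hidden}
H\big(A\mid A\lambda B\bmod G_{D+\deg x}\big)\le\Phi(\lambda,x).
\end{equation}

\begin{lem}\label{lm_pass}
Let $\ell\ge1$ and $\beta=|\fg|\ell e^{-\ell}D^r$.
Let $1<x_0<x_1$ be monomials such that at least $20\log_2|\cA|$ monomials $x$
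satisfy $x_0\le x<x_1$.
Then for every $\lambda\in G_1$ there is $\mu\in G_1$ of length at most
$K(\deg x_1)^\gamma$ such that
\[
\Phi(\mu\lambda,x_1)-\beta\le
\Big(1-\frac1{16\ell}\Big)\big(\Phi(\lambda,x_0)-\beta\big).
\]
\end{lem}

\begin{proof}
Write $Z=A\lambda B$.
For each monomial $z\neq1$ and each possible value of $Z_{<z}$, choose a most
likely value of $Z_{\le z}$ and call it the \emph{prediction}.
Say that $z$ is a \emph{surprise} for an outcome of $(A,B)$ if $Z_{\le z}$
differs from the prediction.
In that case the actual value of $Z_{\le z}$ has conditional probability at
most $1/2$ given $Z_{<z}$.
Each value of $Z$ has probability at least $|\cA|^{-2}$.
Hence every outcome has at most $2\log_2|\cA|$ surprises.

For $x_0\le x<x_1$ and $X\in\fg$, Lemma \ref{lm_small} provides an element
$\mu=\mu(x,X)$ of $G(I_x)$ with digit $X$ at $x$ and of the required length.
Put
\[
Z'=A\mu\lambda B=(A\mu A^{-1})Z.
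\]
We will average over all pairs $(x,X)$.

Fix $y$.
Let $\pi$ be the conditional law of $A_{\le y}$ given $(A_{<y},Z_{<x_0y})$, and
put
\[
\eta_y=1-\pi(A_{\le y}).
\]
Neither $\pi$, nor $\eta_y$, nor the set of surprises depends on $(x,X)$.

Call the $|\fg|$ cosets of $G(I_{y^+})$ contained in $A_{<y}$ the
\emph{candidates}.
For a candidate $a$, the class
\[
\zeta(a)=\big((a\mu a^{-1})^{-1}Z'\big)_{\le xy}
\]
is well defined, because $xy^+>xy$.
Represent $a$ by $kA$, where $k\in G(I_y)$ has digit $U(a)$.
Thus $U(a)=0$ only for $a=A_{\le y}$.
We have
\[
(kA)\mu(kA)^{-1}=[k,A\mu A^{-1}]\cdot A\mu A^{-1},
\]
and the commutator lies in $G(I_{xy})$ and has digit $[U(a),X]$.
Therefore every $\zeta(a)$ reduces to $Z_{<xy}$, and
\begin{equation}\label{eq_test}
\zeta(a)=Z_{\le xy}\quad\text{if and only if}\quad[U(a),X]=0.
\end{equation}

Let $P$ be the set of candidates $a$ for which $\zeta(a)$ is the prediction
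made from $Z_{<xy}$.
We double their weight and renormalize:
\[
\pi'(a)=\pi(a)\,\frac{1+1_P(a)}{1+\pi(P)}.
\]
The pair $(A_{<y},Z'_{\le xy})$ determines all the $\zeta(a)$.
So it determines $Z_{<xy}$, and hence $\pi$, $P$ and $\pi'$.
Since $xy<x_1y$, Gibbs's inequality yields
\begin{equation}\label{eq_gibbs}
H(A_{\le y}\mid A_{<y},Z'_{<x_1y})\le
H(A_{\le y}\mid A_{<y},Z_{<x_0y})-\E[\Delta],
\end{equation}
where $\Delta=\log\big(\pi'(A_{\le y})/\pi(A_{\le y})\big)$.

We now fix an outcome of $(A,B)$ and average $\Delta$ over $(x,X)$.
If $xy$ is a surprise, then $A_{\le y}\notin P$, so
\[
\Delta=-\log(1+\pi(P))\ge-\pi(P)\ge-\eta_y .
\]
If $xy$ is not a surprise, then $P=\{a:[U(a),X]=0\}$ by \eqref{eq_test}, so
\[
\Delta=\log\frac2{1+\pi(P)}\ge\frac{1-\pi(P)}2 .
\]
As $\fg$ has trivial center, each candidate other than $A_{\le y}$ lies outside
$P$ for at least half of all $X$.
In this second case the average of $\Delta$ over $X$ is therefore at least
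$\eta_y/4$.
The map $x\mapsto xy$ is injective, so the first case occurs for at most a
tenth of all $x$.
Altogether, the average of $\Delta$ is at least $(9/40-1/10)\eta_y=\eta_y/8$.

We sum \eqref{eq_gibbs} over $y$ and average over $(x,X)$.
It follows that for some choice of $(x,X)$
\begin{equation}\label{eq_gain}
\Phi(\mu\lambda,x_1)\le\Phi(\lambda,x_0)-\frac18\sum_y\E[\eta_y].
\end{equation}

It remains to compare the last sum with $\Phi(\lambda,x_0)$.
By convexity, $-\log s\le2\ell(1-s)$ for $e^{-\ell}\le s\le1$.
The candidates with $\pi(a)<e^{-\ell}$ contribute at most
$|\fg|\ell e^{-\ell}$ to the entropy of $\pi$.
Hence
\[
\Phi(\lambda,x_0)\le2\ell\sum_y\E[\eta_y]+\beta .
\]
Together with \eqref{eq_gain}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{pr_growth}}

Let $\ell_0$ be a positive integer to be fixed below, and put
\[
\ell_j=\ell_0+\lceil2\log(j+1)\rceil,\qquad m_j=16\ell_j^2.
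\]
Let $d_j$ be the degree of the $(20m_j2^j+1)$-th non-constant monomial.
Define $D_0=2$ and $D_{j+1}=D_j+d_j$.
We have $d_j\le C(m_j2^j)^{1/r}$ and $m_j$ is non-decreasing, so
\begin{equation}\label{eq_Dj}
D_{j+1}\le C(m_j2^j)^{1/r},
\end{equation}
with $C$ depending only on $r$.

We construct sets $\cA_j\subset G_1$ whose elements are distinct modulo
$G_{D_j}$, such that $\log_2|\cA_j|\le2^j$.
Let $l_j$ denote the largest length of an element of $\cA_j$.
We start with $\cA_0=\{1,g\}$, where $g\in G_1\setminus G_2$ has length at most
$K$.

Given $\cA_j$, let $x_i$ be the $(20\cdot2^j\,i+1)$-th non-constant monomial,
for $0\le i\le m_j$.
Starting from $\lambda=1$, we apply Lemma \ref{lm_pass} with $\ell=\ell_j$ to
the pairs $(x_i,x_{i+1})$ in turn.
Since $(1-1/(16\ell_j))^{m_j}\le e^{-\ell_j}$, we obtain an element $\lambda$
of length at most $m_jKd_j^\gamma$ such that
\[
\Phi(\lambda,x_{m_j})\le|\fg|\ell_je^{-\ell_j}D_j^r+e^{-\ell_j}\log|\cA_j|
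\le C_1\ell_j^3e^{-\ell_j}2^j .
\]
By \eqref{eq_Dj}, the constant $C_1$ does not depend on $\ell_0$.
We fix $\ell_0$ so large that $\sum_jC_1\ell_j^3e^{-\ell_j}\le1/4$.

Let $\cA_{j+1}$ contain one element of $\cA_j\lambda\cA_j$ from each coset of
$G_{D_{j+1}}$ that this set meets.
Clearly $|\cA_{j+1}|\le|\cA_j|^2$.
The element $A$ and the class of $A\lambda B$ modulo $G_{D_{j+1}}$ together
determine $B$.
Thus \eqref{eq_hidden} gives
\[
2\log|\cA_j|=H(A,B)\le\log|\cA_{j+1}|+C_1\ell_j^3e^{-\ell_j}2^j .
\]
Dividing by $2^{j+1}$ and summing, we get
\[
2^{-j}\log|\cA_j|\ge\log2-1/8>1/2\qquad\text{for all }j.
\]

For the lengths we have $l_{j+1}\le2l_j+m_jKd_j^\gamma$, hence
\[
2^{-j}l_j\le K+C\sum_{i<j}m_i^{1+\gamma/r}\,2^{-i(1-\gamma/r)} .
\]
If $r\ge2$, then $\gamma<r$ and the right hand side is bounded.
If $r=1$, it is at most $C(j+1)m_j^2$.

Finally, take $\cA=\cA_j$ for the largest $j$ with $D_j\le D$.
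Since $2^{j-1}\le\log|G/G_D|$, we have $j\le C\log D$ and
$m_j\le C(\log\log D)^2$.
Since $D<D_{j+1}$, \eqref{eq_Dj} gives $2^j\ge cD^r/m_j$.
The proposition follows.
\qed

\section{Covering}\label{sc_cover}

\subsection{Proof of Theorems \ref{th_main} and \ref{th_one}}

Let $n$ be large in terms of $\GG$ and $R$, and put
\[
D=\lfloor n/\log n\rfloor,\qquad w=rD+1 .
\]
Let $\cA$ and $h$ be given by Proposition \ref{pr_growth}, and let $l$ be the
largest length of an element of $\cA$.
Let $\cK$ be a set of representatives for $G/G_1$ of length at most $|G/G_1|$.
We will construct a random word that is almost uniform on $G_1/G_n$.

Call a monomial \emph{interior} if all its exponents are at least $D$.
Let $B_z\subset L_z$ be the sum of the spaces $\fg\otimes e$, where $e$ runs
over the monomials of degree $z$ that are not interior.
Put $Q_z=L_z/B_z$.
The set $\cA$ will be used to fill $Q_z$, and induction will take care of
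$B_z$.

\begin{lem}\label{lm_onto}
Let $1\le y<D$, $x\ge1$ and $0\ne V\in L_y$.
The linear map
\[
L_x^{\cK}\to Q_{x+y},\qquad (X_k)_{k\in\cK}\mapsto\sum_{k\in\cK}\Ad(k)[V,X_k]
\]
is onto.
\end{lem}

\begin{proof}
Let $v$ be the first monomial that occurs in $V$, and let $V_0\in\fg$ be its
coefficient.
The subspace $\sum_k\Ad(k)[V_0,\fg]$ is non-zero and invariant, so it equals
$\fg$.
Let $e$ be an interior monomial of degree $x+y$.
It is divisible by $v$.
Taking $X_k\in\fg\otimes(e/v)$, we obtain elements that have any prescribed
coefficient at $e$ and involve no monomial before $e$.
This triangular structure gives surjectivity.
\end{proof}

\emph{The random word.}
Let $\cU$ be the set of non-constant monomials of degree less than $n$ whose
exponents are all multiples of $D$, with at least one exponent equal to $0$.
Then $|\cU|\le C(\log n)^{r-1}$.

Every non-interior monomial $e$ with $w\le\deg e<n$ can be written as
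\begin{equation}\label{eq_boundary}
e=uv,\qquad u\in\cU,\quad 1\le\deg v<w .
\end{equation}
Indeed, obtain $u$ by rounding the exponents of $e$ down to multiples of $D$.
If this changes nothing, lower one non-zero exponent by $D$ instead.
In both cases $1\le\deg v\le rD$, and $u\ne1$ because $\deg e>rD$.

Fix a basis $E_1,\ldots,E_\delta$ of $\fg$.
For $u\in\cU$, let $g_{u,j}$ be a word of length at most $Kn^\gamma$ that
represents $E_j\otimes u\in L_{\deg u}$.
Let $W_0$ and the $W_{u,j}$ be uniform on a set of representatives for
$G_1/G_w$ of length at most $T(w)$.
Let $A_1,\ldots,A_N$ be uniform on $\cA$, where $N$ will be chosen later.
All these random elements are independent.

Independently of them, we choose some parameters at random.
For each $i\le N$, pick $x_i\in\{1,\ldots,n\}$, and then pick
$X_{i,k}\in L_{x_i}$ for $k\in\cK$, all uniformly and independently.
Let $\lambda_{i,k}$ be a word of length at most $Kn^\gamma$ that represents
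$X_{i,k}$.
For each value of the parameters, consider the random element
\[
Z=W_0\cdot\prod_{u\in\cU}\prod_{j\le\delta}W_{u,j}\,g_{u,j}\,W_{u,j}^{-1}
\cdot\prod_{i\le N}\prod_{k\in\cK}kA_i\lambda_{i,k}A_i^{-1}k^{-1}
\]
of $G_1$, with the factors in any fixed order.
Entropies below are computed for fixed parameters.

\emph{Reduction to one layer.}
For $1\le z<n$, let $F_z$ consist of the classes
\[
W_0\bmod G_z,\qquad W_{u,j}\bmod G_{z-\deg u},\qquad A_i\bmod G_{z-x_i},
\]
where classes with index at most $1$ carry no information.
By \eqref{eq_bracket}, $F_z$ determines $Z\bmod G_z$.
Therefore
\begin{equation}\label{eq_chain}
\log|G_1/G_n|-H(Z\bmod G_n)\le\sum_{z=1}^{n-1}\varepsilon_z,
\end{equation}
where $\varepsilon_z=\log|L_z|-H(Z\bmod G_{z+1}\mid F_z)$.

Fix a value of $F_z$.
After choosing a base point in each of the above classes, the next layers of
$W_0$, $W_{u,j}$ and $A_i$ are described by independent random elements
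\[
U_0\in L_z,\qquad U_{u,j}\in L_{z-\deg u},\qquad U_i\in L_{z-x_i}.
\]
We set these equal to $0$ when the index is not positive.
The layer $L_z$ is central in $G_1/G_{z+1}$.
So, by \eqref{eq_bracket}, $Z\bmod G_{z+1}$ is a fixed element multiplied by
\begin{equation}\label{eq_layer}
U_0+\sum_{u,j}[U_{u,j},E_j\otimes u]+\sum_{i,k}\Ad(k)[U_i,X_{i,k}]\ \in L_z .
\end{equation}

If $z<w$, then $U_0$ is uniform on $L_z$ and $\varepsilon_z=0$.
Assume from now on that $w\le z<n$.
If $1\le z-\deg u<w$, then the $U_{u,j}$ are uniform.
As $[\fg,\fg]=\fg$, the terms of \eqref{eq_layer} that belong to such a $u$ add
up to a uniform element of $\fg\otimes uR_{z-\deg u}$.
By \eqref{eq_boundary}, the law of \eqref{eq_layer} is thus invariant under
translation by $B_z$.
Adding an independent variable cannot decrease entropy, so
\[
\varepsilon_z\le\log|Q_z|-H(\psi(U)\mid F_z),
\]
where $U=(U_1,\ldots,U_N)$ and $\psi(U)$ is the image in $Q_z$ of the last sum
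in \eqref{eq_layer}.

\emph{Hashing.}
For $a\in\cA$ and $y\ge1$ put
\[
\iota(a,y)=\log\frac{|\cA\cap aG_y|}{|\cA\cap aG_{y+1}|},
\]
and put $\iota(a,y)=0$ for $y\le0$.
This vanishes for $y\ge D$, and $\sum_y\iota(a,y)=h$.
Given $F_z$, the conditional probability of the actual value of $U$ is
$e^{-\sigma}$, where
\[
\sigma=\sum_{i\le N}\iota(A_i,z-x_i).
\]

Two different possible values of $U$ differ at some index $i$ with
$1\le z-x_i<D$.
By Lemma \ref{lm_onto}, they have the same image under $\psi$ with probability
$1/|Q_z|$ over the choice of the $X_{i,k}$.
Hence the conditional probability of the actual value of $\psi(U)$ is at most
$e^{-\sigma}+1/|Q_z|$ on average over the $X_{i,k}$.
From here on, $\E$ includes the average over the parameters.
Jensen's inequality gives
\[
\E[\varepsilon_z]\le\E\big[\log(1+|Q_z|e^{-\sigma})\big].
\]
Put $\tau=\log|L_D|+\log\log n$.
Since $\tau\ge1$, we have $\log(1+s)\le\tau s^{1/\tau}$ for $s\ge0$.
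The pairs $(A_i,x_i)$ are independent and identically distributed, so
\begin{equation}\label{eq_eps}
\E[\varepsilon_z]\le\tau|L_n|^{1/\tau}
\Big(\E\big[e^{-\iota(A_1,z-x_1)/\tau}\big]\Big)^N .
\end{equation}

For $1\le y<D$, the probability that $\iota(A_1,y)>s$ is at most
$|L_D|e^{-s}$.
Integrating over $s\ge\tau$, we get
\[
\sum_{y=1}^{D-1}\E\big[\min(\iota(A_1,y),\tau)\big]
\ge h-D|L_D|e^{-\tau}=h-\frac D{\log n}\ge\frac h2 .
\]
Each of these $y$ equals $z-x_1$ with probability $1/n$.
Using $1-e^{-s}\ge\min(s,1)/2$, we find
\[
\E\big[e^{-\iota(A_1,z-x_1)/\tau}\big]\le1-\frac h{4\tau n}.
\]
We choose
\[
N=\left\lceil\frac{4n}h\big(\log|L_n|+\tau\log(10n\tau)\big)\right\rceil .
\]
Then \eqref{eq_eps} gives $\E[\varepsilon_z]\le1/(10n)$.

\emph{Conclusion.}
By \eqref{eq_chain}, the parameters can be chosen so that
\[
H(Z\bmod G_n)\ge\log|G_1/G_n|-1/10.
\]
The values of $Z$ then make up more than half of $G_1/G_n$, so every element
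of this group is a product of two of them.
Adding up the lengths of the factors of $Z$, we obtain
\begin{equation}\label{eq_rec}
T(n)\le CN(l+n^\gamma)+C(\log n)^{r-1}\big(T(w)+n^\gamma\big).
\end{equation}

Let $r\ge2$.
Then $\tau\le Cn^{r-1}/\log n$, so $N\le Cn^r/h$.
By Proposition \ref{pr_growth},
\[
Nl\le Cn^r,\qquad Nn^\gamma\le C(\log n)^r(\log\log n)^2n^{r-1/10}\le Cn^r.
\]
Thus \eqref{eq_rec} becomes
\[
\frac{T(n)}{n^r}\le C+\frac C{\log n}\cdot\frac{T(w)}{w^r}.
\]
For large $n$ we have $w<n$ and $C/\log n\le1/2$.
For the remaining $n$ we use $T(n)\le|G/G_n|$.
By induction, $T(n)/n^r$ is bounded independently of $S$.
This proves Theorem \ref{th_main}.

Let $R=\F_q[[t]]$.
Then $\tau\le C\log\log n$, so $N\le C(n/h)\log n\log\log n$.
Proposition \ref{pr_growth} and \eqref{eq_rec} give
\[
\frac{T(n)}n\le C(\log n)^2(\log\log n)^5+\frac C{\log n}\cdot\frac{T(w)}w .
\]
The same induction proves Theorem \ref{th_one}.
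\qed

\subsection{Some remarks about dimension one}\label{sc_remarks}

The assumption that $r\ge2$ or $R=\F_q[[t]]$ entered only through
Lemma \ref{lm_small}.
Consequently, the bound of Theorem \ref{th_one} holds in $\GG(\Z_p)$ for every
set $S$ generating a dense subgroup for which all elements of $L_k$ are
represented by words of length $O(k)$.
The constant then depends on the one implied here.

In characteristic $p$ such words exist because raising to the $p$-th power
multiplies both the length and the level by $p$.
Over $\Z_p$ it increases the level only by $1$.
The commutator word used below has a cost that grows like $k^{\log_38}$.
This is negligible against $k^2$ digits, but too large against $k$ digits.

\section{Some technicalities}\label{sc_small}

\begin{proof}[Proof of Lemma \ref{lm_small}]
Put $(s,s')=(3,8)$ if $r\ge2$, and $(s,s')=(q,q)$ if $R=\F_q[[t]]$.
In both cases $s'\le s^\gamma$, since $3^{1.9}>8$.
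As $\gamma>r-1$, there is an integer $a_0\ge1$ such that
\begin{equation}\label{eq_a0}
2\delta\rho(a)\Big(\frac{r+1}a\Big)^\gamma\le\frac12\qquad\text{for all }a\ge a_0 .
\end{equation}
Set $n_0=s(a_0+r)$ and $K_0=|G/G_{n_0}|$.
Every element of $G/G_{n_0}$ is represented by a word of length at most $K_0$.

We first make the following claim.
Let $u$ be a monomial of degree $a$ with $1\le a<n_0$, and let $j\ge0$.
Then there is a basis $X_1,\ldots,X_\delta$ of $\fg$ such that each
$X_i\otimes u^{s^j}\in L_{as^j}$ is represented by a word of length at most
$3K_0(s')^j$.
By irreducibility, it is enough to represent $X\otimes u^{s^j}$ for one
$X\neq0$ by a word of length at most $K_0(s')^j$, and then to conjugate by
representatives of $G/G_1$.

Suppose that $R=\F_q[[t]]$.
Take $X\ne0$ in the Lie algebra of a split torus.
It is diagonalizable over $\F_q$, so $X^q=X$.
Let $g=1+t^aX'$ with $X'\equiv X\pmod t$ be a word of length at most $K_0$.
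Then $g^{q^j}=1+t^{aq^j}(X')^{q^j}$ is as required.

Suppose that $r\ge2$.
Take non-zero root vectors $E,F\in\fg$ for opposite roots, normalized so that
\[
[[E,F],F]=-2F,\qquad[[F,E],E]=-2E.
\]
Let $g$ and $f$ be words of length at most $K_0$ that represent $E\otimes u$
and $F\otimes u$.
The word
\[
[[g,f],f]=gfg^{-1}fgf^{-1}g^{-1}f^{-1}
\]
has eight letters.
Apply the substitution $(g,f)\mapsto([[f,g],g],\,[[g,f],f])$ a total of $j$
times.
By \eqref{eq_bracket}, and because $p$ is odd, we get words of length at most
$8^jK_0$ that represent non-zero multiples of $E\otimes u^{3^j}$ and
$F\otimes u^{3^j}$.
This proves the claim.

We now prove the lemma with $K=12\delta\rho(n_0)K_0$, by induction on $k$.
It is clear for $k<n_0$.
For $k\ge n_0$, choose $j$ with $(a_0+r)s^j\le k<(a_0+r)s^{j+1}$, and put
\[
a=\lfloor k/s^j\rfloor-r,\qquad k'=k-as^j .
\]
Then $a_0\le a<n_0$ and $1\le k'<k$.
Moreover, $k'\le(r+1)s^j\le(r+1)k/a$.

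If a monomial of degree $k$ has exponents $e_1,\ldots,e_r$, then
\[
\sum_i\lfloor e_i/s^j\rfloor>k/s^j-r\ge a.
\]
So it is divisible by $u^{s^j}$ for some monomial $u$ of degree $a$.
Since $[\fg,\fg]=\fg$, it follows that
\[
L_k=\sum_{\deg u=a}\ \sum_{i=1}^\delta\big[X_i\otimes u^{s^j},L_{k'}\big],
\]
where for each $u$ we use the basis from the claim.
Hence every element of $L_k$ is represented by a product of $\delta\rho(a)$
commutators.
By the induction hypothesis and \eqref{eq_a0}, its length is at most
\[
2\delta\rho(a)\big(3K_0(s')^j+K(k')^\gamma\big)
\le6\delta\rho(n_0)K_0k^\gamma+\frac K2k^\gamma=Kk^\gamma .\qedhere
\]
\end{proof}

\end{document}
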